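\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\Circ}{\mathbf{Circ}}
\newcommand{\PB}{\mathbb{PB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ts}{\mathfrak{s}}
\newcommand{\tp}{\mathfrak{t}}
\newcommand{\half}{{1/2}}

\title{Equational Completeness and Finite Axiomatisability\\ for Probabilistic Boolean Circuits and Tapes}
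\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi and Cioffo axiomatised probabilistic Boolean circuits with conditioning by encoding them into tape diagrams and using a cancellation rule. We replace that rule by one equation, and we axiomatise the circuits directly with four equation schemes. We then prove that the circuits over a finite set of coins have a \emph{finite} equational axiomatisation exactly when the semiring generated by the probabilities of heads and tails is finitely presented. This holds for every single coin and for every finite set of algebraic biases. It fails for certain pairs of coins, and it can always be achieved by adding one coin.
\end{abstract}

\section{Introduction}

String diagrams~\cite{Sel} are a syntax for processes whose data cannot be copied or thrown away for free. This makes them a good notation for probabilistic programs, where using one random value twice differs from sampling twice. A diagrammatic language is given by generators, together with a monoidal functor that assigns them a meaning. One then asks whether equality of meanings is captured by equations between diagrams and, if it is, whether finitely many equations are enough.

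We study both questions for the \emph{probabilistic Boolean circuits} of Piedeleu, Torres-Ruiz, Silva and Zanasi~\cite{PTSZ}. Their generators are
\[
\underbrace{\mathsf{and}\quad \mathsf{not}\quad \mathsf{true}\quad \mathsf{copy}\quad \mathsf{discard}\quad \mathsf{cocopy}}_{\text{partial Boolean gates}}\qquad \flip_p\quad(0<p<1).
\]
The gate $\mathsf{cocopy}$ expresses conditioning: it passes on two equal bits as a single bit and fails on two different bits. The \emph{coin} $\flip_p$ emits $1$ with probability $p$, its \emph{bias}. A circuit denotes a substochastic matrix.

Bonchi and Cioffo~\cite{BC} gave a complete proof system for equality of these matrices. It works in a larger language, that of probabilistic Boolean tapes, into which circuits are encoded. Besides the laws of tapes and of partial Boolean circuits, it has two equations, (T1) and (T2), and a cancellation rule (T3): from $p\cdot\ts=p\cdot\tp$ infer $\ts=\tp$. So the system is neither equational nor stated on circuits, and it has infinitely many axioms.

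Our first result removes the rule. Although (T3) cannot simply be dropped (Proposition~\ref{prop:indep}), both (T2) and (T3) can be replaced by the single equation
\[
\id+_{\half}\mathsf{not}\;=\;\mathsf{const}_1+_{\half}\mathsf{const}_0 ,
\]
which is the one-time pad (Theorem~\ref{thm:tapes}). Our second result removes the tapes: four equation schemes, added to the laws of partial Boolean circuits, are complete for circuits (Theorem~\ref{thm:circuits}). These schemes have at most two real parameters, and two are necessary (Proposition~\ref{prop:two}).

With a generator for every real bias, no finite set of equations can be complete. The strongest statement one could hope for is that every finite set $P$ of biases has a finite complete set of equations. Our main result, Theorem~\ref{thm:main}, determines when this is so:
\begin{quote}
the circuits with biases in $P$ are finitely axiomatisable if and only if the semiring $\N[\,p,1-p: p\in P\,]\subseteq\R$ is finitely presented.
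\end{quote}
From this criterion we obtain a finite axiomatisation for every single coin and for every finite set of algebraic biases (Corollary~\ref{cor:alg}). We also show that the hoped-for statement is false: for transcendental $t\in(0,1)$, the two biases $t^2$ and $t^2-t^3$ admit no finite axiomatisation (Theorem~\ref{thm:cusp}). It becomes true if one auxiliary coin is allowed (Corollary~\ref{cor:aux}).

\smallskip
\noindent\textbf{Related Work.}
The closest work is~\cite{BC}, whose axiomatisation also appears in the extended version~\cite{BCj}. We use its completeness theorem for partial Boolean circuits and the description of tapes as stochastic matrices from~\cite{BCf}. Circuits without conditioning, with all real biases available, are axiomatised in~\cite{PTSZ,DSV,BCf}; laws like our (C1), (C3) and (C4) are familiar from that setting. With conditioning, the equations of~\cite{PTSZ} capture equality only up to a positive scalar. To the best of our knowledge, finite axiomatisability for restricted sets of biases has not been characterised before.

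The problem is linked to the identities of the operations $py+(1-p)z$ on $\R$. For all $p$ together, these are the laws of convex algebras~\cite{Sto,Neu}. For a single $p$ they were studied by Fajtlowicz and Mycielski~\cite{FM}, who showed that for transcendental $p$ they follow from the idempotent and medial laws; see also~\cite{JK}. Our results give a finite basis for every $p\in(0,1)$.

Several tools are borrowed. The polynomials of Section~\ref{sec:generic} are the partition polynomials of~\cite{DMY,Yin}, and normal forms in the Bernstein basis are used for a completeness proof in~\cite{Sta}. The swaps of Section~\ref{sec:tapes} are the basic moves on contingency tables~\cite{DS}. Sen~\cite{Sen} studies finitely generated congruences of semirings, including those of the nonnegative part of a subring of $\R$. He shows that a congruence on polynomials over the Boolean semiring is not finitely generated because $X^N+1$ cannot be rewritten by relations of small degree. Theorem~\ref{thm:cusp} uses an obstruction of the same kind.

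\smallskip
\noindent\textbf{Synopsis.}
Section~\ref{sec:circuits} recalls circuits. Section~\ref{sec:generic} treats biases as indeterminates and reduces completeness to a problem on vectors of polynomials. Section~\ref{sec:complete} solves that problem when all biases are available. Section~\ref{sec:finite} proves the criterion for finite axiomatisability, and Section~\ref{sec:coins} applies it. Section~\ref{sec:tapes}, on tapes, needs only Section~\ref{sec:circuits}. Proofs that are not in the main text are in the appendices.

\section{Probabilistic Boolean Circuits}\label{sec:circuits}

Let $P\subseteq(0,1)$ be nonempty. We write $\Circ_P$ for the strict symmetric monoidal category freely generated by one object $A$, the partial Boolean gates, and the coins $\flip_p\colon 1\to A$ for $p\in P$. Composition is written $c;d$, from left to right. Let $2=\{0,1\}$. The semantics of $c\colon A^n\to A^m$ is a substochastic matrix $\sem c$, which gives the probability of each output in $2^m$ for each input in $2^n$. The functor $\sem-$ sends $;$ to matrix product and $\otimes$ to Kronecker product.

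A set $E$ of equations between circuits generates a congruence $=_E$ with respect to $;$ and $\otimes$. We say that $E$ \emph{axiomatises} $\Circ_P$ if $c=_Ed$ holds exactly when $\sem c=\sem d$. If some finite $E$ does, $\Circ_P$ is \emph{finitely axiomatisable}.

\begin{theorem}[From {\cite[Section 3]{BC}}]\label{thm:pb}
There is a finite set $\PB$ of equations between coin-free circuits such that two coin-free circuits are equal modulo $\PB$ iff they denote the same partial function. Every partial function $2^n\rightharpoonup 2^m$ is denoted by a coin-free circuit.
\end{theorem}

We may therefore name a coin-free circuit by the partial function it computes. We regard such a function as a total map into $2^m_\bot=2^m\sqcup\{\bot\}$.

We also consider the algebra $\R_P$, with carrier $\R$ and operations $y+_pz=py+(1-p)z$ for $p\in P$. A \emph{basis} for $\R_P$ is a set of valid identities from which all its valid identities follow in equational logic.

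\section{Generic Coins}\label{sec:generic}

\subsection{Polynomial semantics}

For $p\in P$ take an indeterminate $x_p$ and put $\bar x_p=1-x_p$. We call $x_p,\bar x_p$ \emph{literals}, and a product of literals a \emph{monomial}. Let $F\subseteq\Z[x_p:p\in P]$ be the semiring of finite sums of monomials, and write $a\le b$ if $b-a\in F$. Every monomial is $\le1$.

Substituting $p$ for $x_p$ gives a ring homomorphism $\ev$ to $\R$, whose kernel we denote by $I$. We write $a\equiv b$ if $a-b\in I$; on vectors, $\equiv$ is read entrywise. Nonzero elements of $F$ have positive value. The image
\[
S_P=\ev(F)
\]
is the subsemiring of $\R$ generated by the numbers $p$ and $1-p$ for $p\in P$.

Any one computation involves finitely many biases $p_1,\dots,p_k$, whose indeterminates we call $x_1,\dots,x_k$. The monomials $\prod_i x_i^{a_i}\bar x_i^{N-a_i}$ are said to have \emph{level} $N$, and so is any sum of them. Since $x_i+\bar x_i=1$, each element of $F$ has level $N$ for all large $N$. The monomials of level $N$ are a $\Z$-basis of the polynomials of degree at most $N$ in each variable. Hence coefficients at a given level are unique.

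Let $W_N=(2^N)^k$. A \emph{word} $\omega\in W_N$ consists of $k$ \emph{blocks} and records $N$ tosses of each coin. Its \emph{weight} is the monomial $\mu_\omega$ of level $N$ in which $a_i$ is the number of ones in block $i$. We have $\sum_{\omega\in W_N}\mu_\omega=1$.

For a finite set $Y$, put $\Delta(Y)=\{u\in F^Y:\sum_y u_y=1\}$. We write $e_y$ for the unit vectors, and $\varphi_*\alpha=\sum_j\alpha_je_{\varphi(j)}$ for $\varphi\colon J\to Y$ and $\alpha\in F^J$. Comparing coefficients at level $N$ gives the following fact.

\begin{lemma}\label{lem:words}
For $u\in\Delta(Y)$ and all large $N$, there is a map $f\colon W_N\to Y$ such that $u=\sum_\omega\mu_\omega e_{f(\omega)}$. Two maps $W_N\to Y$ give the same vector iff they differ by a weight-preserving permutation of $W_N$.
\end{lemma}

Giving $\flip_p$ the weights $x_p$ and $\bar x_p$ defines a symmetric monoidal functor $G$ from $\Circ_P$ to matrices over $F$, and $\sem c=\ev(G(c))$. By the laws of symmetric monoidal categories, each $c\colon A^n\to A^m$ has the form $(\id\otimes\rho);f$, where $\rho$ is a product of coins and $f$ is coin-free. So for each input $\xi\in2^n$, the corresponding column of $G(c)$, extended by the weight of failure, is a vector $c_\xi\in\Delta(2^m_\bot)$. By Lemma~\ref{lem:words} and Theorem~\ref{thm:pb}, every family $(c_\xi)_{\xi\in 2^n}$ of such vectors comes from a circuit.

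In the same way, a term $\tau$ in the operations $+_p$ with variables in $Y$ has a value $|\tau|\in\Delta(Y)$, given by $|y|=e_y$ and $|\tau+_p\tau'|=x_p|\tau|+\bar x_p|\tau'|$. Every vector in $\Delta(Y)$ is the value of a term, and $\tau=\tau'$ is valid in $\R_P$ iff $|\tau|\equiv|\tau'|$.

\subsection{Generic laws}

Let $\mathsf{cswap}\colon A^3\to A^3$ be the Fredkin gate, which keeps its first bit and swaps the other two when the first is $1$. For $p\in P$ consider the equations
\begin{align}
\flip_p\,;\mathsf{discard}&=\id_1,\tag{C1}\\
(\id_A\otimes\flip_p\otimes\flip_p)\,;\mathsf{cswap}&=\id_A\otimes\flip_p\otimes\flip_p.\tag{C2}
\end{align}
Let $\mathbb G$ consist of $\PB$, (C1) and (C2). For terms, let $\mathbb M$ consist of the idempotent and medial laws, for $p,q\in P$:
\[
y+_py=y,\qquad (y_1+_qy_2)+_p(y_3+_qy_4)=(y_1+_py_3)+_q(y_2+_py_4).
\]
All these laws are sound.

\begin{proposition}\label{prop:generic}
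If $G(c)=G(d)$, then $c=_{\mathbb G}d$. If $|\tau|=|\tau'|$, then $\tau=\tau'$ follows from $\mathbb M$.
\end{proposition}

What is left is to account for the algebraic relations among the actual biases.

\begin{definition}
A \emph{rule} is a pair $(\alpha,\beta)$ of vectors in some $\Delta(J)$ with $\alpha\equiv\beta$. A \emph{move} by this rule passes, in either direction, between two vectors
\[
r+w\,\varphi_*\alpha\qquad\text{and}\qquad r+w\,\varphi_*\beta
\]
of $\Delta(Y)$, where $r\in F^Y$, $w\in F$ and $\varphi\colon J\to Y$. A set of rules is \emph{connecting} if, for every finite $Y$, any two vectors $u\equiv u'$ in $\Delta(Y)$ are linked by a sequence of moves.
\end{definition}

A rule yields a sound equation between circuits $1\to A^l$: embed $J$ in $2^l$ and choose any circuits with columns $\alpha$ and $\beta$. It also yields a valid identity, between any terms with values $\alpha$ and $\beta$. Conversely, a valid identity $\tau=\tau'$ yields the rule $(|\tau|,|\tau'|)$.

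\begin{proposition}\label{prop:rules}
\leavevmode
\begin{enumerate}
\item If a set of rules is connecting, then its equations together with $\mathbb G$ axiomatise $\Circ_P$, and its identities together with $\mathbb M$ are a basis for $\R_P$.
\item The rules of any basis for $\R_P$ form a connecting set.
\end{enumerate}
\end{proposition}

\section{A Complete Axiomatisation for Probabilistic Boolean Circuits}\label{sec:complete}

In this section $P=(0,1)$. For $p,q\in(0,1)$, put $s=\frac{p(1-q)}{1-pq}$ and add to $\mathbb G$ the equations
\begin{align}
\flip_p\,;\mathsf{not}&=\flip_{1-p},\tag{C3}\\
(\flip_p\otimes\flip_q)\,;\bigl[(y,z)\mapsto(y,\,y\wedge z)\bigr]&=(\flip_{pq}\otimes\flip_{s})\,;\bigl[(y,z)\mapsto(y\vee z,\,y)\bigr].\tag{C4}
\end{align}
Both sides of (C4) output $11$, $10$ and $00$ with probabilities $pq$, $p(1-q)$ and $1-p$.

\begin{theorem}[Completeness for circuits]\label{thm:circuits}
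The equations $\PB$ and \textup{(C1)--(C4)} axiomatise $\Circ_{(0,1)}$.
\end{theorem}

\begin{proof}
The free convex algebra on $Y$ is the set of finitely supported distributions on $Y$~\cite{Sto,Neu}. In other words, the identities
\[
y+_py=y,\qquad y+_pz=z+_{1-p}y,\qquad (y_1+_qy_2)+_py_3=y_1+_{pq}(y_2+_sy_3)
\]
are a basis for $\R_{(0,1)}$. Their rules are connecting by Proposition~\ref{prop:rules}(2). The first rule has equal sides and can be omitted. The second yields (C3), with $y,z$ encoded as $0,1$. The third yields (C4), with $y_1,y_2,y_3$ encoded as $11,10,00$. Apply Proposition~\ref{prop:rules}(1).
\end{proof}

The scheme (C4) has two parameters. It cannot be replaced by schemes whose biases are algebraic functions of one parameter.

\begin{proposition}\label{prop:two}
Let $E$ be a set of sound equations, each of whose biases generate a field of transcendence degree at most one over $\Q$. Then $E$ does not axiomatise $\Circ_{(0,1)}$.
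\end{proposition}

\begin{example}
For $P=\{\frac12\}$, the equations $\PB$ and the three equations (C1)--(C3) are complete. Indeed, two maps $W_N\to Y$ that give the same real distribution differ by a permutation of $W_N$. This is a product of transpositions of words differing in one bit, and each such transposition is a move by the rule of (C3).
\end{example}

\section{On Finite Axiomatisations}\label{sec:finite}

From now until Section~\ref{sec:tapes}, $P=\{p_1,\dots,p_k\}$ is finite.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Circ_P$ is finitely axiomatisable.
\item[(ii)] $\R_P$ has a finite basis.
\item[(iii)] The commutative semiring $S_P$ is finitely presented.
\end{enumerate}
\end{theorem}

By uniqueness of coefficients, $F$ is presented by the $k$ relations $x_i+\bar x_i=1$. Finite presentability does not depend on the choice of a finite generating set (see e.g.~\cite[Section 2]{Sen}). So (iii) says that $\equiv$ is a finitely generated congruence on $F$. Recall that the congruence $\equiv_R$ generated by a symmetric set $R$ of pairs links two elements by \emph{replacements} $r+w\alpha\to r+w\beta$, with $r,w\in F$ and $(\alpha,\beta)\in R$.

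The difficulty in passing from (iii) to (i) is that a replacement changes one polynomial at a time, whereas the weights of a circuit must always add up to $1$ in $F$. For instance, when $p=\frac13$ we have $\bar x\equiv2x$, but an event of weight $\bar x$ can be traded for one of weight $2x$ only if the latter is present somewhere else. We first carry out all replacements with borrowed weight, and then show that the loan was unnecessary. This works only for loans that vanish at the vertices of the cube $[0,1]^k$, so we begin with those.

\subsection{Vertices}

For a \emph{vertex} $v\in\{0,1\}^k$, let $\chi_v$ be the monomial of level $1$ with $\chi_v(v)=1$. We call the powers $\chi_v^N$, for $N\geq 1$, \emph{vertex monomials}. At level $N$, the coefficient of $\chi_v^N$ in a polynomial $h$ is $h(v)$. Every other monomial of level $N$ is the weight of at least $N$ words, and is a monomial multiple of some $\kappa_i=x_i\bar x_i$. Hence
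\[
K=\{a\in F: a(v)=0\text{ for all vertices }v\}=\textstyle\sum_i\kappa_iF .
\]

\begin{lemma}\label{lem:small}
Let $a\in F$ satisfy $a(v)\le1$ at every vertex. For all large $N$, every monomial $\mu$ of level $N$ satisfies $\mu a\le1$.
\end{lemma}

Let $\delta_v\ge0$ be the generator of the ideal $\{h(v):h\in I\}$ of $\Z$.

\begin{lemma}\label{lem:sigma}
For all large $D$, there are elements $\sigma_v\in K$ with $\sigma_v\equiv\delta_v\chi_v^D$ for all vertices $v$.
\end{lemma}

Fix such $D$ and $\sigma_v$. Suppose that $a\in F$ has level $N\ge D$ and that $a(v)\in\delta_v\Z$ for all $v$. Let $\widehat a\in K$ be obtained from $a$ by replacing each nonzero summand $a(v)\chi_v^N$ with $(a(v)/\delta_v)\chi_v^{N-D}\sigma_v$. Then $\widehat a\equiv a$. Applying this operation along a chain of replacements gives the next lemma.

\begin{lemma}\label{lem:K}
If $\equiv$ is finitely generated, there is a finite symmetric set $X_0$ of pairs $\alpha\equiv\beta$ of elements of $K$ such that any $a\equiv b$ in $K$ are linked by replacements from $X_0$.
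\end{lemma}

\subsection{Exchanges and cancellation}

An \emph{exchange} is a pair $(\alpha,\beta)\in F^2$ such that $\alpha\equiv\beta$ and $\alpha(v)+\beta(v)\le1$ at every vertex. A \emph{step} by this exchange is a passage in $F^Y$ of the form
\[
r+w(\alpha e_y+\beta e_z)\;\longleftrightarrow\; r+w(\beta e_y+\alpha e_z),\qquad r\in F^Y,\ w\in F,\ y,z\in Y.
\]
Steps preserve the sum of the entries.

\begin{lemma}\label{lem:exchange}
For every exchange there is a finite set of rules such that each step between vectors of $\Delta(Y)$, for any $Y$, is a sequence of moves by these rules.
\end{lemma}

The next lemma does the work of a cancellation rule without assuming one.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $M$ be an $F$-semimodule, $u,u'\in M$ and $\gamma\in K$. If
\[
u+\gamma u=u'+\gamma u\qquad\text{and}\qquad u+\gamma u'=u'+\gamma u',
\]
then $u=u'$.
\end{lemma}

\begin{proof}
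Write $\gamma=\sum_i\kappa_i\gamma_i$, and choose $N\geq1$ with $\gamma_i\le N$ for all $i$. Call a word in $W_N$ even or odd according to its total number of ones. Let $\theta_0$ and $\theta_1$ be the total weights of the even and of the odd words, so that $\theta_0+\theta_1=1$.

If $\omega'$ differs from $\omega$ in one bit of block $i$, and $\ell$ is the literal of $\omega$ at that bit, then $\mu_\omega\kappa_i=\mu_{\omega'}\ell^2\le\mu_{\omega'}$. Each $\omega$ has $N$ such neighbours in each block, so
\[
\mu_\omega\gamma\;\le\;\sum_iN\mu_\omega\kappa_i\;\le\sum_{\omega'\text{ neighbour of }\omega}\mu_{\omega'} .
\]
Thus $\mu_\omega\gamma\le\theta_1$ for even $\omega$, and $\mu_\omega\gamma\le\theta_0$ for odd $\omega$. Multiplying the hypotheses by $\mu_\omega$ and adding the remainder, we obtain
\[
\mu_\omega u+\theta_1u=\mu_\omega u'+\theta_1u\quad(\omega\text{ even}),\qquad
\mu_\omega u+\theta_0u'=\mu_\omega u'+\theta_0u'\quad(\omega\text{ odd}).
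\]
Using these for one word at a time, first the even words and then the odd ones, gives
\[
u=\theta_0u+\theta_1u=\theta_0u'+\theta_1u=\theta_0u'+\theta_1u'=u'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)$\Rightarrow$(i) follows from Proposition~\ref{prop:rules}, since $\mathbb G$ is finite.

\smallskip
(i)$\Rightarrow$(iii). Let $E$ be a finite axiomatisation. Let $R$ be the symmetric closure of the following pairs: the pairs $(\delta_v\chi_v^D,\sigma_v)$, and the pairs of corresponding entries of $G(c)$ and $G(d)$ for each equation $c=d$ in $E$. Then $R$ is finite and contained in $\equiv$. We show that $a\equiv b$ implies $a\equiv_Rb$.

Reducing $G$ modulo $\equiv_R$ gives a monoidal functor that validates $E$. It therefore identifies any two circuits with the same semantics. If $a,b\le1$, then $(a,1-a)$ and $(b,1-b)$ are the columns of two such circuits $1\to A$, so $a\equiv_Rb$. If $a,b\in K$, then Lemma~\ref{lem:small} gives $\mu_\omega a\equiv_R\mu_\omega b$ for all $\omega\in W_N$ when $N$ is large, and we sum over $\omega$.

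In general, write $a$ and $b$ at a level $N\ge D$ and remove their common vertex monomials. This leaves $a_1\equiv b_1$ with $\min(a_1(v),b_1(v))=0$ for every $v$. As $a_1-b_1\in I$, both $a_1(v)$ and $b_1(v)$ lie in $\delta_v\Z$. Hence $a_1\equiv_R\widehat{a_1}\equiv_R\widehat{b_1}\equiv_Rb_1$, and so $a\equiv_Rb$.

\smallskip
(iii)$\Rightarrow$(ii). Let $X$ consist of the pairs in $X_0$ and the pairs $(\chi_v^D,\sigma_v)$ for those $v$ with $\delta_v=1$. It is a finite set of exchanges, and each has its second component in $K$. Let $\approx$ be the equivalence on $F^Y$ generated by their steps; it is a congruence of $F$-semimodules. By Lemma~\ref{lem:exchange} and Proposition~\ref{prop:rules}(1), it is enough to prove that $u\equiv u'$ in $\Delta(Y)$ implies $u\approx u'$.

A \emph{trade} replaces a summand $w\alpha$ of one entry of a vector by $w\beta$, where $(\alpha,\beta)\in X$. For any $t\in\Delta(Y)$, adding up over $z\in Y$ the steps with multiplier $wt_z$ gives
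\[
w\alpha\,e_y+w\beta\,t\;\approx\;w\beta\,e_y+w\alpha\,t .
\]
Suppose that a sequence of trades takes $u$ to $\tilde u$. Let $\gamma\in K$ be the sum of the incoming terms $w\beta$, and $\eta\in F$ the sum of the outgoing terms $w\alpha$. Then
\begin{equation}\label{eq:loan}
u+\gamma t\approx\tilde u+\eta t\quad\text{for all }t\in\Delta(Y),\qquad\text{and}\qquad \textstyle\sum_y\tilde u_y=1+\gamma-\eta .
\end{equation}

We claim that $u$ and $u'$ can be traded into the same vector. Write both at a level $N\ge D$. In each of them, $\chi_v^N$ occurs exactly once. If it occurs in different entries, then some $u_y-u'_y\in I$ takes the value $1$ at $v$, so $\delta_v=1$. For every $v$ with $\delta_v=1$, trade $\chi_v^N$ for $\chi_v^{N-D}\sigma_v$ in both vectors. Their $y$-th entries become $b_y+a_y$ and $b_y+a'_y$, where $b_y$ is a sum of vertex monomials and $a_y\equiv a'_y$ lie in $K$. Lemma~\ref{lem:K} trades $a_y$ into $a'_y$, which proves the claim.

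So \eqref{eq:loan} holds for $u$ with some $\gamma,\eta$, and for $u'$ with some $\gamma',\eta'$ and the same $\tilde u$. Comparing sums of entries gives $\eta+\gamma'=\eta'+\gamma$. Hence, for all $t\in\Delta(Y)$,
\[
u+(\gamma+\gamma')t\;\approx\;\tilde u+(\eta+\gamma')t\;=\;\tilde u+(\eta'+\gamma)t\;\approx\;u'+(\gamma+\gamma')t .
\]
Take $t=u$ and $t=u'$. Lemma~\ref{lem:cancel}, applied in $F^Y/{\approx}$, gives $u\approx u'$.
\end{proof}

\section{Finite Sets of Coins}\label{sec:coins}

\subsection{Sets with a finite axiomatisation}

\begin{definition}
The set $P=\{p_1,\dots,p_k\}$ is \emph{enclosed} if some $g\in\Z[x_1,\dots,x_k]$ vanishes at $(p_1,\dots,p_k)$ but nowhere on the boundary of $[0,1]^k$.
\end{definition}

We need the classical positivity theorem for the Bernstein basis; see~\cite{PR} for its history in one variable.

\begin{lemma}\label{lem:pos}
An integer polynomial that is strictly positive on $[0,1]^k$ belongs to $F$.
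\end{lemma}

\begin{theorem}\label{thm:enclosed}
If $P$ is enclosed, then $S_P$ is finitely presented.
\end{theorem}

\begin{proof}
Let $g$ be as in the definition. For each literal $\ell$, the polynomial $\ell+g^2$ is strictly positive on the cube. So is $r_\ell=n(\ell+g^2)-1$, for a large integer $n$. Thus $r_\ell\in F$ and $n\ell\equiv1+r_\ell$. By Hilbert's basis theorem, $I$ has finitely many generators, which we write as $g_j^+-g_j^-$ with $g_j^\pm\in F$. Let $T$ be the quotient of $F$ by the finitely many relations
\[
n\ell=1+r_\ell,\qquad g_j^+=g_j^- .
\]
We show that $a\equiv b$ implies $a=b$ in $T$. If one of $a,b$ is $0$, so is the other, so assume that both are nonzero.

Write $a-b=\sum_j(w_j^+-w_j^-)(g_j^+-g_j^-)$ with $w_j^\pm\in F$. In $F$ we have
\[
a+\textstyle\sum_j(w_j^+g_j^-+w_j^-g_j^+)=b+\sum_j(w_j^+g_j^++w_j^-g_j^-).
\]
The two sums are equal in $T$. Hence $a+\zeta=b+\zeta$ for some $\zeta\in T$.

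In $T$, write $y\preceq z$ if $y$ is a summand of $z$. Since $1\preceq n\ell$ for each literal, $1$ is a summand of an integer multiple of any monomial, and hence of any nonzero element of $F$. Also, every element of $F$ is $\le$ some integer. So $\zeta\preceq n'\kappa_1a$ and $\zeta\preceq n'\kappa_1b$ for some $n'\in\N$. With $\gamma=n'\kappa_1\in K$, this gives $a+\gamma a=b+\gamma a$ and $a+\gamma b=b+\gamma b$ in $T$. Lemma~\ref{lem:cancel} gives $a=b$.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $P=P_1\sqcup P_2$, where $P_1$ is enclosed or empty and $P_2$ is algebraically independent over $\Q(P_1)$. Then $\Circ_P$ is finitely axiomatisable and $\R_P$ has a finite basis. In particular, this holds if $P$ has one element, or if all its elements are algebraic.
\end{corollary}

\begin{corollary}\label{cor:aux}
For every finite $P$ there is $q\in(0,1)$ such that $\Circ_{P\cup\{q\}}$ is finitely axiomatisable.
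\end{corollary}

\begin{proof}
Let $\vec p=(p_1,\dots,p_k)$. Choose a rational $\rho$ with $0<2\rho<\min_i\min(p_i,1-p_i)$, and a point $\vec a\in\Q^k$ at Euclidean distance less than $\rho$ from $\vec p$. Put
\[
q=\tfrac12+\sqrt{\rho^2-\|\vec p-\vec a\|^2}.
\]
After a small change of $\rho$ we may assume $q\notin P$. The sphere with centre $(\vec a,\frac12)$ and radius $\rho$ contains $(\vec p,q)$, lies in the open cube $(0,1)^{k+1}$, and is the zero set of an integer polynomial. So $P\cup\{q\}$ is enclosed, and Theorems~\ref{thm:enclosed} and~\ref{thm:main} apply.
\end{proof}

\subsection{Two coins without a finite axiomatisation}

The auxiliary coin cannot be avoided in general, and the first failure occurs at $|P|=2$.

\begin{theorem}\label{thm:cusp}
Let $t\in(0,1)$ be transcendental and $P=\{t^2,\,t^2-t^3\}$. Then $\Circ_P$ is not finitely axiomatisable.
\end{theorem}

\begin{proof}
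By Theorem~\ref{thm:main}, it suffices to show that $\equiv$ is not finitely generated. Let $x$ and $y$ be the indeterminates for $t^2$ and $t^2-t^3$. The ideal $I$ contains $g=(x-y)^2-x^3$. Division by $g$ leaves a remainder $r_0(x)+r_1(x)(x-y)$, whose value $r_0(t^2)+r_1(t^2)t^3$ is zero only if $r_0=r_1=0$. Hence $I=(g)$.

For a nonzero $h\in\Z[x,y]$, let $\ini h$ be its homogeneous part of lowest degree, and let $\ord h$ be that degree. The initial form of $x^iy^j\bar x^{i'}\bar y^{j'}$ is $x^iy^j$. So initial forms of elements of $F$ have nonnegative coefficients and do not cancel in sums.

Let $\alpha\equiv\beta$ be nonzero elements of $F$. We make two observations.
\begin{enumerate}
\item[(a)] $\ord\alpha=\ord\beta$, and $(x-y)^2$ divides $\ini\alpha-\ini\beta$. Indeed, if $\alpha\neq\beta$ then $\ini(\alpha-\beta)$ is a multiple of $\ini g=(x-y)^2$. If the orders differed, it would equal $\ini\alpha$ or $-\ini\beta$, and neither vanishes at $(1,1)$.
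\item[(b)] If $\ini\alpha$ is $x^d$ or $y^d$, then $\ini\beta=\ini\alpha$. Say $\ini\alpha=x^d$. By (a), $\ini\beta$ has value $1$ at $(1,1)$, so it is $x^{d-j}y^j$ for some $j$. Comparing derivatives in $y$ at $(1,1)$ gives $j=0$.
\end{enumerate}

Now let $R$ be any finite symmetric subset of $\equiv$. We may discard the pair $(0,0)$. Choose $n\geq1$ such that $2n>\ord\alpha$ for all $(\alpha,\beta)\in R$. With $h_n=\sum_{i=0}^{n-1}x^iy^{n-1-i}\in F$, we have $(x^n-y^n)^2=(x-y)^2h_n^2\equiv x^3h_n^2$, that is,
\begin{equation}\label{eq:cusp}
x^{2n}+y^{2n}\;\equiv\;2x^ny^n+x^3h_n^2 .
\end{equation}
The right side has initial form $2x^ny^n$. We show that replacements from $R$ preserve the property of having initial form $x^{2n}+y^{2n}$. It follows that \eqref{eq:cusp} does not hold in $\equiv_R$, which proves the theorem.

Let $\ini(r+w\alpha)=x^{2n}+y^{2n}$, where $(\alpha,\beta)\in R$ and, without loss of generality, $w$ is a monomial. If $\ord(w\alpha)>2n$, then $\ord(w\beta)>2n$ by (a), and the initial form is unchanged. Otherwise $\ord(w\alpha)=2n$, and $\ini w\cdot\ini\alpha$ is coefficientwise at most $x^{2n}+y^{2n}$. As $\ord\alpha<2n$, the form $\ini w$ is divisible by $x$ or by $y$, say by $x$. Then $\ini w\cdot\ini\alpha=x^{2n}$, so $\ini\alpha$ is a power of $x$. By (b), $\ini(w\beta)=\ini(w\alpha)$, and the initial form is again unchanged.
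\end{proof}

Both of these coins can be built from three tosses of the single coin $\flip_t$, whose theory is just $\mathbb G$. So finite axiomatisability is not inherited by definable gate sets.

\section{An Equational Axiomatisation for Probabilistic Boolean Tapes}\label{sec:tapes}

Probabilistic Boolean tapes~\cite{BCDD,BC} extend coin-free circuits with a coproduct $\oplus$ and with probabilistic branching. Each homset has operations $+_p$, defined from $;$ and $\oplus$, and a null arrow $\star$; one writes $p\cdot\tp$ for $\tp+_p\star$. Composition and $\otimes$ preserve $+_p$ and $\star$ in each argument. We take the circuits inside tapes modulo $\PB$.

We use the following description, from~\cite{BCf} and~\cite[Sections 6 and 7]{BC}. A tape $\tp\colon\bigoplus_iA^{n_i}\to\bigoplus_jA^{m_j}$ is the copairing of its \emph{columns} $\tp_i\colon A^{n_i}\to\bigoplus_jA^{m_j}$. Each column is a unique formal combination
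\[
\tp_i=\sum_{j}\ \sum_{f\colon2^{n_i}\rightharpoonup2^{m_j}}d_j(f)\cdot(f;\iota_j),\qquad d_j(f)\ge0,\quad\sum_{j,f}d_j(f)\le1,
\]
where $\iota_j$ is the injection. Composition and $\otimes$ extend those of partial functions bilinearly. We call $d_j$ the $j$-th \emph{component} of the column. Its \emph{marginals} are the numbers $\sum_{f(\xi)=y}d_j(f)$, for $\xi\in2^{n_i}$ and $y\in2^{m_j}_\bot$. The semantics $\sem\tp$ consists of the marginals with $y\neq\bot$ of all components.

\subsection{Axiomatisation}

Let $\bot\colon1\to A$ be the nowhere defined circuit. For $b\in2$, let $\mathsf{is}_b\colon A\to A$ be the identity restricted to $b$, and $\mathsf{const}_b\colon A\to A$ the constant function. The axioms of~\cite{BC} are
\[
\text{(T1)}\ \ \bot=\star,\qquad
\text{(T2)}\ \ \tfrac12\cdot\id_A=\mathsf{is}_1+_{\half}\mathsf{is}_0,\qquad
\text{(T3)}\ \ p\cdot\ts=p\cdot\tp\ \Rightarrow\ \ts=\tp .
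\]
We keep (T1), and replace the other two by
\begin{equation}
\id_A+_{\half}\mathsf{not}=\mathsf{const}_1+_{\half}\mathsf{const}_0.\tag{T4}
\end{equation}
Let $\simeq$ be the least congruence for $;$, $\oplus$ and $\otimes$ that contains (T1) and (T4). Both equations are sound: each side of (T4) outputs a uniform bit on either input.

\begin{proposition}\label{prop:indep}
\textup{(T4)} does not follow from \textup{(T1)} and \textup{(T2)}. In particular, \textup{(T3)} is not redundant in~\cite{BC}, and \textup{(T1)} alone is not complete.
\end{proposition}

\subsection{Completeness}

\begin{lemma}\label{lem:swap}
Let $f,g\colon2^n\rightharpoonup2^m$, and let $f',g'$ result from swapping their values at one input $\xi_0$. Then $f+_{\half}g\simeq f'+_{\half}g'$.
\end{lemma}

\begin{proof}
Define $b\colon2^n\to2\times2^n$ by $b(\xi_0)=(0,\xi_0)$ and $b(\xi)=(1,\xi)$ otherwise. Define the partial function $h$ by $h(1,\xi)=f(\xi)$ and $h(0,\xi)=g(\xi)$. The context $b;(-\otimes\id_{A^n});h$ preserves $+_{\half}$. It sends $\id_A$, $\mathsf{not}$, $\mathsf{const}_1$, $\mathsf{const}_0$ to $f'$, $g'$, $f$, $g$ respectively. Apply it to (T4).
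\end{proof}

\begin{lemma}\label{lem:marg}
Replacing a component of a column by another one with the same marginals, including those at $\bot$, gives a $\simeq$-equivalent column.
\end{lemma}

\begin{theorem}[Completeness for tapes]\label{thm:tapes}
For all tapes $\ts,\tp$ of the same type, $\sem\ts=\sem\tp$ iff $\ts\simeq\tp$.
\end{theorem}

\begin{proof}
Since $\simeq$ is closed under copairing, it suffices to bring each column to a form that depends only on its semantics. Consider a component $d$ of total mass $\lambda$, supported on partial functions $2^n\rightharpoonup2^m$.

Fix an order on $2^m$. For each input $\xi$, lay out consecutive half-open intervals starting at $0$, one for each $y\in2^m$, whose lengths are the marginals of $d$ at $(\xi,y)$. They lie inside $[0,\lambda)$. For $s\ge0$, let $f_s(\xi)$ be the $y$ whose interval contains $s$, or $\bot$ if there is none. Let $\tilde d(f)$ be the Lebesgue measure of $\{s\in[0,\lambda):f_s=f\}$. Then $\tilde d$ has the same marginals as $d$, so by Lemma~\ref{lem:marg} we may replace $d$ with $\tilde d$.

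The nowhere defined function factors through $\bot\colon 1\to A$, so it is $\simeq\star$ by (T1), and its weight can be deleted from $\tilde d$. For every other $f$, the set $\{s\geq0:f_s=f\}$ is contained in $[0,\lambda)$ and is determined by the marginals with $y\ne\bot$. So the remaining weights depend only on the semantics. Doing this for each component gives the required form.
\end{proof}

In particular, (T2) is derivable from (T1) and (T4), and $\simeq$ is closed under the rule (T3).

\section{Conclusions and Future Work}

We gave purely equational axiomatisations of probabilistic Boolean tapes (Theorem~\ref{thm:tapes}) and of probabilistic Boolean circuits (Theorem~\ref{thm:circuits}). For a finite set of coins, finitely many equations suffice exactly when $S_P$ is finitely presented (Theorem~\ref{thm:main}). This is always so for one coin and for algebraic biases, can fail for two coins, and can always be restored by one more coin.

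We do not have a geometric characterisation of the sets $P$ for which $S_P$ is finitely presented. Theorem~\ref{thm:enclosed} shows that failure requires the real zero set of $I$ to meet the boundary of the cube. In Theorem~\ref{thm:cusp} it does so in a cusp, and it would be interesting to know which kinds of contact are harmless. We have also made no attempt to minimise the finite sets of equations produced by our proofs.

\appendix

\section{Appendix to Section~\ref{sec:generic}}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Two words have the same weight iff they are linked by swaps of two unequal bits within a block. So the weight-preserving permutations of $W_N$ are generated by the transpositions of two words $\omega,\omega'$ related by one such swap.

\emph{Circuits.} Let $\rho$ be the product of $N$ copies of each of the coins $\flip_{p_1},\dots,\flip_{p_k}$ occurring in $c$ or $d$. Unused coins can be added by (C1). So for large $N$ we have $c=_{\mathbb G}(\id\otimes\rho);f$ and $d=_{\mathbb G}(\id\otimes\rho);g$, with $f,g\colon2^n\times W_N\to2^m_\bot$. By Lemma~\ref{lem:words}, $g=\pi;f$ for a permutation $\pi(\xi,\omega)=(\xi,\pi_\xi\omega)$ in which each $\pi_\xi$ preserves weights. It remains to prove
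\[
(\id\otimes\rho);\pi=_{\mathbb G}\id\otimes\rho .
\]
The permutations with this property are closed under composition. So we may assume that $\pi$ transposes $(\xi,\omega)$ and $(\xi,\omega')$, where $\omega,\omega'$ are related by a swap at positions $i,j$ of one block.

By Theorem~\ref{thm:pb}, $\pi$ is then equal to the following circuit. It computes, from copies of all wires other than $i$ and $j$, a bit that is $1$ exactly when those wires agree with $(\xi,\omega)$. It applies $\mathsf{cswap}$ to this bit and the wires $i,j$, and discards the bit. The wires $i$ and $j$ come directly from two coins of the same bias, so (C2) removes $\mathsf{cswap}$. What is left of $\pi$ is the identity modulo $\PB$.

\emph{Terms.} Call a term \emph{layered} if it is a complete binary tree whose nodes at each depth carry the same operation. Idempotence inserts a layer with any operation at any depth. By induction, every term is therefore equal to a layered one. The medial law, applied at all nodes of one depth, interchanges two adjacent layers and the corresponding two bits in the address of each leaf. So $\tau$ and $\tau'$ are equal to layered terms with $N$ layers for each $p_i$, in a fixed order. These are maps $W_N\to Y$, and by Lemma~\ref{lem:words} they differ by a weight-preserving permutation. To perform one of the generating transpositions, move the two layers concerned next to the leaves, apply the medial law with $p=q$ at the one relevant node, and move the layers back.
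\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
(1) Let $c,d\colon A^n\to A^m$ have the same semantics, and put $Y=2^m_\bot$. Then $c_\xi\equiv d_\xi$ for each input $\xi$. Every family of vectors in $\Delta(Y)$ comes from a circuit. So it suffices to treat the case where $c$ and $d$ differ by a single move at a single input:
\[
c_\xi=r+w\varphi_*\alpha,\qquad d_\xi=r+w\varphi_*\beta,\qquad c_{\xi'}=d_{\xi'}\quad(\xi'\ne\xi).
\]
Let $c_\alpha=c_\beta$ be the equation of the rule, of type $1\to A^l$. Embed $Y\sqcup\{*\}$ in some $2^{m'}$; here $\bot\in Y$ is encoded as an ordinary value. Choose a circuit $g\colon A^n\to A^{m'}$ with $g_\xi=r+we_*$ and $g_{\xi'}=c_{\xi'}$ for $\xi'\neq\xi$. This is possible because $r+we_*$ has sum $1$. Choose $h\colon2^{m'}\times2^l\to2^m_\bot$ with $h(y,j)=y$ and $h(*,j)=\varphi(j)$ for $y\in Y$, $j\in J$. Then
\[
G\bigl((g\otimes c_\alpha);h\bigr)=G(c),\qquad G\bigl((g\otimes c_\beta);h\bigr)=G(d).
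\]
By Proposition~\ref{prop:generic}, $c=d$ follows from $\mathbb G$ and $c_\alpha=c_\beta$.

For terms, choose a term with value $r+we_*$. Substitute for $*$ each side of the identity of the rule, with its variables renamed by $\varphi$. The results have values $r+w\varphi_*\alpha$ and $r+w\varphi_*\beta$, and Proposition~\ref{prop:generic} applies in the same way.

(2) Let $u\equiv u'$ in $\Delta(Y)$ be the values of $\tau$ and $\tau'$. Then $\tau$ can be rewritten into $\tau'$, through terms with variables in $Y$, by substitution instances of identities from the basis. Consider one rewrite, by an identity with rule $(\alpha,\beta)$, where terms $\tau_j$ are substituted for its variables $j\in J$. It changes the value from $r+w\sum_j\alpha_j|\tau_j|$ to $r+w\sum_j\beta_j|\tau_j|$, where $w$ is the monomial of the path to the rewritten subterm. Put $w_\varphi=\prod_j|\tau_j|_{\varphi(j)}$ for $\varphi\colon J\to Y$. Each $|\tau_j|$ has sum $1$, so
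\[
\textstyle\sum_j\alpha_j|\tau_j|=\sum_\varphi w_\varphi\,\varphi_*\alpha,
\]
and likewise for $\beta$. The rewrite is therefore a sequence of moves, one for each $\varphi$.
\end{proof}

\section{Appendix to Section~\ref{sec:complete}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Choose algebraically independent $p,q\in(0,1)$, and let $L$ be the field of real numbers algebraic over $\Q(p)$. There is a derivation $\partial$ on $L$ with $\partial p=1$, and it vanishes on algebraic numbers. Extend $\partial$ to a function on $\R$ by giving it the value $0$ outside $L$. A field $L'\subseteq\R$ of transcendence degree at most one either lies in $L$ or meets $L$ only in algebraic numbers. In both cases $\partial$ restricts to a derivation on $L'$. Hence $r\mapsto r+\varepsilon\,\partial r$ is a ring homomorphism $L'\to\R[\varepsilon]/(\varepsilon^2)$.

Interpret circuits as matrices over $\R[\varepsilon]/(\varepsilon^2)$, giving $\flip_r$ the weight $r+\varepsilon\,\partial r$ at $1$ and the complementary weight at $0$. On circuits whose biases lie in a field $L'$ as above, this interpretation is the image of $\sem-$ under that homomorphism. So it validates $E$. But at the output $1$, the circuit $(\flip_p\otimes\flip_q);\mathsf{and}$ has weight $pq+\varepsilon q$, while $\flip_{pq}$ has weight $pq$, because $q,pq\notin L$. These two circuits have the same semantics, so $E$ is not complete.
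\end{proof}

\section{Appendix to Section~\ref{sec:finite}}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $a$ have level $D\ge1$, and let $N$ be at least as large as all its coefficients. At level $N+D$, the coefficients of $\mu a$ are also at most $N$, and that of $\chi_v^{N+D}$ is $\mu(v)a(v)\le1$. In the polynomial $1$, vertex monomials have coefficient $1$ and all others have coefficient at least $N+D$. So $1-\mu a\in F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
If $\sigma_v$ works for $D$, then $\chi_v\sigma_v$ works for $D+1$. So we may treat each vertex separately. If $\delta_v=0$, take $\sigma_v=0$. Otherwise choose $h\in I$ with $h(v)=\delta_v$. For some $D\geq1$ we can write
\[
h=\delta_v\chi_v^D+\textstyle\sum_\nu h_\nu\,\nu ,
\]
where $\nu$ ranges over the other monomials of level $D$ and $h_\nu\in\Z$. Take $N>D$ with $N\ge h_\nu$ for all $\nu$, and put
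\[
\sigma_v=\delta_v\chi_v^D-\chi_v^Nh=\chi_v^D\Bigl(\delta_v(1-\chi_v^N)-\textstyle\sum_\nu h_\nu\,\chi_v^{N-D}\nu\Bigr).
\]
The monomials $\chi_v^{N-D}\nu$ have level $N$, are distinct, and are not vertex monomials. Each therefore has coefficient at least $N$ in $1-\chi_v^N$, so $\sigma_v\in F$. Moreover $\sigma_v$ vanishes at all vertices, and $\sigma_v\equiv\delta_v\chi_v^D$ because $h\in I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $R$ be a finite symmetric set generating $\equiv$. Increase $D$ so that both components of every pair in $R$ have level $D$. For $(\alpha,\beta)\in R$ and a vertex $v$ with $\alpha(v)\ge\beta(v)$, write $\alpha(v)-\beta(v)=n\delta_v$ with $n\in\N$, and put
\[
\alpha^\circ=\alpha-\alpha(v)\chi_v^D\in F,\qquad\beta^\circ=\beta-\beta(v)\chi_v^D\in F .
\]
Then $n\sigma_v+\alpha^\circ\equiv\alpha-\beta(v)\chi_v^D\equiv\beta^\circ$. Let $X_0$ be the symmetric closure of the set of all pairs
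\[
(\kappa_i\alpha,\ \kappa_i\beta)\qquad\text{and}\qquad\bigl(\chi_v(n\sigma_v+\alpha^\circ),\ \chi_v\beta^\circ\bigr).
\]
All their components lie in $K$.

Let $a\equiv b$ in $K$, and link them by replacements $f=r+w\alpha\to f'=r+w\beta$ from $R$. By splitting the multipliers, we may assume that for one large $N>D$ every $w$ is a monomial of level $N-D$ and every $r$ has level $N$. Each element $f$ of the chain satisfies $f-a\in I$, so $f(v)\in\delta_v\Z$ for all $v$. Hence $\widehat f$ is defined, at level $N$. Since $\widehat a=a$ and $\widehat b=b$, it suffices to link $\widehat f$ to $\widehat{f'}$ by a replacement from $X_0$.

If $w$ is not a vertex monomial, it is a monomial multiple of some $\kappa_i$. Then $r$ has the same vertex values as $f$ and $f'$, and
\[
\widehat f=\widehat r+w\alpha,\qquad\widehat{f'}=\widehat r+w\beta .
\]
This is a replacement by $(\kappa_i\alpha,\kappa_i\beta)$.

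If $w=\chi_v^{N-D}$, assume by symmetry that $\alpha(v)\ge\beta(v)$, and put $r_1=r+\beta(v)\chi_v^N$. Then $f=r_1+n\delta_v\chi_v^N+w\alpha^\circ$ and $f'=r_1+w\beta^\circ$, where $w\alpha^\circ$ and $w\beta^\circ$ lie in $K$. So $r_1$ has the same vertex values as $f'$, and
\[
\widehat f=\widehat{r_1}+w(n\sigma_v+\alpha^\circ),\qquad\widehat{f'}=\widehat{r_1}+w\beta^\circ .
\]
This is a replacement by a pair of the second kind, with multiplier $\chi_v^{N-D-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
By Lemma~\ref{lem:small}, there is a level at which every word $\omega$ satisfies $\mu_\omega(\alpha+\beta)\le1$. As $\sum_\omega\mu_\omega=1$, a step by $(\alpha,\beta)$ is a sequence of steps by the finitely many exchanges $(\mu_\omega\alpha,\mu_\omega\beta)$. So we may assume $\alpha+\beta\le1$.

Choose a level $L$ for $\alpha$, $\beta$ and $1-\alpha-\beta$, and write the last as a sum $\nu_1+\dots+\nu_s$ of monomials of level $L$. We claim that the single rule
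\[
\bigl((\alpha,\beta,\nu_1,\dots,\nu_s),\ (\beta,\alpha,\nu_1,\dots,\nu_s)\bigr)
\]
suffices. Consider a step from $r+w(\alpha e_y+\beta e_z)\in\Delta(Y)$. By splitting $w$, we may assume that for some large $N$ it is a monomial of level $N$, and that the entries of $r$ have level $N+L$. These entries add up to
\[
1-w\alpha-w\beta=(1-w)+w\nu_1+\dots+w\nu_s ,
\]
and $1-w$ has level $N$, hence also level $N+L$. By uniqueness of coefficients, the monomials $w\nu_i$ occur, with multiplicity, among the entries of $r$. That is, $r=r'+\sum_iw\nu_ie_{y_i}$ for some $r'\in F^Y$ and $y_i\in Y$. The step is then the move with remainder $r'$ and multiplier $w$, where $\varphi$ sends the coordinates of the rule to $y,z,y_1,\dots,y_s$.
\end{proof}

\section{Appendix to Section~\ref{sec:coins}}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
In one variable, for $N\geq j$, the coefficient of $x^a\bar x^{N-a}$ in $x^j$ is $\binom Na\binom aj/\binom Nj$. For fixed $j$ we have $\binom aj/\binom Nj=(a/N)^j+O(1/N)$, uniformly in $0\le a\le N$. So for a fixed polynomial $h$, the coefficient of $\prod_ix_i^{a_i}\bar x_i^{N-a_i}$ is
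\[
\textstyle\prod_i\binom N{a_i}\cdot\bigl(h(a_1/N,\dots,a_k/N)+O(1/N)\bigr).
\]
If $h$ is strictly positive on the cube, all these coefficients are positive for large $N$. They are integers when $h$ has integer coefficients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Let $F_1\subseteq F$ be the semiring generated by the literals of $P_1$. The restriction of $\equiv$ to $F_1$ is finitely generated, by Theorem~\ref{thm:enclosed} or because $F_1=\N$. Given $a\equiv b$ in $F$, write $a=\sum_\nu a_\nu\nu$ and $b=\sum_\nu b_\nu\nu$, where $a_\nu,b_\nu\in F_1$ and $\nu$ ranges over the monomials of one large level in the literals of $P_2$. The numbers $\ev(\nu)$ are linearly independent over $\Q(P_1)$, so $a_\nu\equiv b_\nu$ for all $\nu$. Hence the same pairs generate $\equiv$ on $F$, and Theorem~\ref{thm:main} applies.

Suppose that each $p_i$ is algebraic, with irreducible polynomial $f_i\in\Z[x_i]$. Then $f_i(0)\neq0$ and $f_i(1)\neq0$, so $g=\sum_if_i(x_i)^2$ shows that $P$ is enclosed. A single bias is either algebraic or transcendental, and in the second case we take $P_1=\emptyset$.
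\end{proof}

\section{Appendix to Section~\ref{sec:tapes}}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
For a column $\tp_i$, let $Z(\tp_i)$ be the set of inputs on which it succeeds with probability $1$. If this set is nonempty, then $\tp_i$ is a probability distribution on pairs $(j,f)$, and every $f$ in its support is defined on all of $Z(\tp_i)$. Write $\ts\doteq\tp$ if, for each $i$, the sets $Z(\ts_i)$ and $Z(\tp_i)$ are the same set $Z$ and, when $Z\ne\emptyset$, the two columns induce the same distribution on the pairs $(j,f|_Z)$.

This relation is a congruence. For $\oplus$ that is clear. For $\otimes$, the set $Z$ of a column is the product of the two sets, and when it is nonempty the induced distribution is the product distribution. For composition, $\xi\in Z((\ts;\tp)_i)$ iff $\xi\in Z(\ts_i)$ and $f(\xi)\in Z(\tp_j)$ for all $(j,f)$ in the support of $\ts_i$. This condition depends only on the data compared by $\doteq$, and so does the distribution of the composite functions restricted to such inputs.

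Both sides of (T1) and (T2) have $Z=\emptyset$, so these equations hold for $\doteq$. The two sides of (T4) have $Z=2$ and are different distributions on functions, so (T4) does not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marg}]
Let $d,d'$ have the same marginals, and hence the same total mass. By Lemma~\ref{lem:swap}, within any column we may take equal weights from two functions of one component and swap their values at one input. Such a swap preserves marginals. We transform $d$ into $d'$ by swaps, using induction on the size of the support of $d'$. If $d'=0$, then $d=0$.

Otherwise choose $f$ with $\varepsilon=d'(f)>0$, and list the inputs as $\xi_1,\dots,\xi_M$. We arrange successively, for $i=0,\dots,M$, that $d$ has a part $d_1\le d$ of mass $\varepsilon$ all of whose functions agree with $f$ on $\xi_1,\dots,\xi_i$. For $i=0$, take any part of mass $\varepsilon$.

Given $d_1$ for $i-1$, let $\lambda$ be the mass in $d_1$ of the functions that disagree with $f$ at $\xi_i$. The marginal of $d$ at $(\xi_i,f(\xi_i))$ equals that of $d'$, so it is at least $\varepsilon$. Hence $d-d_1$ gives mass at least $\varepsilon-(\varepsilon-\lambda)=\lambda$ to functions that agree with $f$ at $\xi_i$. Cut these two masses $\lambda$ into finitely many matching pieces, each concentrated on one function, and swap the values at $\xi_i$ in each pair of pieces. This gives $d_1$ for $i$.

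At the end $d(f)\ge\varepsilon$. Set aside weight $\varepsilon$ on $f$ in both $d$ and $d'$. The remainders have the same marginals, and the support of $d'$ has shrunk, so the induction hypothesis applies.
\end{proof}

\end{document}
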